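# Serre's uniformity question for elliptic curves with square discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbf Q$ be an elliptic curve without complex multiplication. We prove that if the mod 2 representation of $E$ is not surjective, then the mod $p$ representation is surjective for every prime $p\ge 11$. The bound is sharp. The new case is that of square discriminant, which Morrow studied for $p\le 13$. More generally, we exclude the normaliser of a non-split Cartan subgroup for all $p\ge 11$ when the discriminant is $1$, $-1$ or $-2$ times a square.

## 1. Introduction

Write $\rho_{E,n}$ for the mod $n$ Galois representation of $E/\mathbf Q$ and $\Delta_E$ for its discriminant. The representation $\rho_{E,2}$ fails to be surjective exactly when $E$ has a rational point of order 2 or $\Delta_E$ is a square. If $j(E)\neq1728$, then $\Delta_E$ and $j(E)-1728$ have the same square class.

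### Previous results

Suppose that $E$ has no CM, that $p\ge11$, and that $\rho_{E,p}$ is not surjective. By work of Serre [Se1, Se2], Mazur [Ma2], Bilu–Parent–Rebolledo [BPR] and Balakrishnan–Dogra–Müller–Tuitman–Vonk [B1, B2], one of the following holds.

**(A)** $E$ has a rational $p$-isogeny. Either $p=13$, or $E$ or the isogenous curve has
$$(p,j)\in\{(11,-11^2),\ (17,-17^2\cdot101^3/2),\ (37,-7\cdot 11^3)\}.$$

**(B)** $p=13$ and $j(E)$ is one of
$$\frac{2^4\cdot5\cdot13^4\cdot17^3}{3^{13}},\quad -\frac{2^{12}\cdot5^3\cdot11\cdot13^4}{3^{13}},\quad \frac{2^{18}\cdot3^3\cdot13^4\cdot127^3\cdot139^3\cdot157^3\cdot283^3\cdot929}{5^{13}\cdot61^{13}}.$$

**(C)** $p\ne13,17$, and the image lies in the normaliser of a non-split Cartan subgroup.

Case (C) is the obstacle in Serre's uniformity question.

Morrow [Mo] studied simultaneous non-surjectivity at 2 and at an odd prime. For square discriminant he treated the primes $p\le13$. He left one possible image open for each of $p=11$ and $p=13$, and conjectured that neither occurs [Mo, §7]. The case $p=13$ follows from [B2]. Daniels–González-Jiménez [DG] and Mayle–Rouse [MR] treated many more individual curves of small composite level.

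For unbounded $p$, Lemos [L1, L2] proved surjectivity for all $p>37$ when $E$ has a non-trivial rational cyclic isogeny, or has some mod $q$ image in the normaliser of a split Cartan subgroup. He shows that $j(E)$ is an integer, and then uses the finiteness of the set of integral points on the auxiliary modular curve. This cannot settle the square discriminant case, because $j=1728+t^2$ is integral for infinitely many $t$. That case remains conditional in, for example, the classification of nilpotent division fields by Daniels and Rouse [DR].

Turcas [Tu] recently deduced uniformity from the Bombieri–Lang conjecture. He also reports an announcement by Alpöge, without published proofs, of surjectivity for $p>2^{2^{161}}$ [Tu, §1.4]. Neither gives the results below, and we use neither.

### New results

**Theorem 1.** *Let $p\ge11$ be prime and $d\in\{1,-1,-2\}$. Let $E/\mathbf Q$ be an elliptic curve with $\Delta_E\in d\,\mathbf Q^{\times2}$. If the image of $\rho_{E,p}$ lies in the normaliser of a non-split Cartan subgroup, then $j(E)=1728$.*

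The curve $y^2=x^3-dx$ satisfies these hypotheses whenever $p\equiv3\pmod 4$.

**Theorem 2.** *Let $E/\mathbf Q$ have no CM and let $p\ge 11$ be prime.*

1. *If $\Delta_E\in\mathbf Q^{\times2}$, then $\rho_{E,p}$ is surjective.*
2. *If $\Delta_E\in-\mathbf Q^{\times2}$, then $\rho_{E,p}$ is surjective unless $p=11$ and $j(E)\in\{-11^2,-11\cdot131^3\}$.*
3. *If $\Delta_E\in-2\mathbf Q^{\times2}$, then $\rho_{E,p}$ is surjective unless $p=13$ and $E$ has a rational 13-isogeny.*

**Theorem 3.** *If $E/\mathbf Q$ has no CM and $\rho_{E,2}$ is not surjective, then $\rho_{E,p}$ is surjective for every prime $p\ge11$.*

Theorem 2(1) contains both of Morrow's conjectures and extends his square discriminant theorem from $p\le13$ to all primes. Theorem 3 shows that simultaneously non-surjective composite-$(2,p)$ images occur only for $p=3,5,7$.

The statements are sharp. Infinitely many $j$-invariants have square discriminant and a 7-isogeny [Mo], and the exceptions in Theorem 2 occur (§8). We make no claim about $\Delta_E\in2\mathbf Q^{\times2}$.

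### Method

Let $X$ be the double cover of $X_{\rm ns}^+(p)$ given by $t^2=j-1728$. A counterexample to Theorem 1 gives a point of $X$ that is 2-adically close to the CM point with $j=1728$. We construct a differential that comes from rank zero quotients of the Jacobian and whose integral vanishes only at the CM point in that disc. To do so, we match part of a lattice of differentials with a lattice of quaternionic forms, where the required vector can be written down explicitly.

Using an auxiliary level to obtain rank zero quotients is an idea of Darmon and Merel [DM]. Using CM vectors in a supersingular module to detect such quotients is an idea of Parent [Pa]. Our map to quaternionic forms lifts Serre's restriction to supersingular points [Se3]. Step 2 of §5 follows Mazur's treatment of Eisenstein primes [Ma1].

Besides the standard theory of modular curves [KM], the proof of Theorem 1 uses the following results. It involves no machine computation.

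**(W)** (Waldspurger [Wa, Théorème 2].) Let $B/\mathbf Q$ be a quaternion algebra and $L\subset B$ a quadratic field with character $\chi_L$. Let $\pi$ be an automorphic representation of $B^\times$ with trivial central character, corresponding under Jacquet–Langlands to a weight 2 newform $f$. If some vector of $\pi$ has non-zero integral over $L^\times\mathbf A^\times\backslash\mathbf A_L^\times$, then $L(f,1)L(f\otimes\chi_L,1)\ne0$.

**(K)** (Kolyvagin–Logachev; see Kato [Ka, Cor. 14.3].) If $L(f,1)L(f\otimes\chi_L,1)\neq0$, then the abelian variety $A_f$ attached to $f$ has finitely many $L$-points.

**(I)** (See [KRZ, §3].) Let $\eta$ be a regular differential on a smooth projective curve over $\mathbf C_2$, with any reduction type. The abelian integral $D\mapsto\int_D\eta$ is a homomorphism on the Jacobian, compatible with maps of abelian varieties. Between two points of an open disc in the curve, it is computed by formal antidifferentiation.

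## 2. A counterexample is 2-adically close to the CM point

Until the end of §7, assume that $E,p,d$ satisfy the hypotheses of Theorem 1 and that $j(E)\ne1728$. Let $C$ be the non-split Cartan subgroup and $N$ its normaliser. Elements of $N\setminus C$ have trace zero. Let $\varepsilon$ be the quadratic Galois character obtained from $N\to N/C$.

Put $\mathbf F=\overline{\mathbf F}_2$. Let $S:y^2+y=x^3$ be the unique supersingular curve over $\mathbf F$. Its endomorphism ring is the Hurwitz order $\mathcal O$ in the Hamilton quaternion algebra $B=\mathbf Q\langle\mathbf i,\mathbf j,\mathbf k\rangle$. The group $\mathcal O^\times$ has order 24 and contains $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Its six elements of order 4 are conjugate.

**Lemma 2.1.** *The character $\varepsilon$ cuts out $K=\mathbf Q(\sqrt{-1})$ or $K=\mathbf Q(\sqrt{-2})$. At 2, the curve $E$ has potentially good reduction, with reduced curve $S$.*

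*Proof.* Complex conjugation has eigenvalues $1,-1$, so it is not in $C$. Thus $K$ is imaginary quadratic. We show that it is unramified at odd primes.

Suppose that an inertia element $\sigma$ at a prime $\ell\neq p$ has $\varepsilon(\sigma)=-1$. Its trace on $E[p]$ is 0. Potentially multiplicative reduction would give trace $\pm2$. So the reduction is potentially good, and $\sigma$ acts through an automorphism of the reduced curve [ST]. The trace of this automorphism is an integer in $[-2,2]$ divisible by $p$. Its characteristic polynomial is therefore $T^2+1$.

If $\ell$ is odd, it follows that $\det(1-\sigma\mid T_2E)=2$. Hence $\sigma$ fixes a point of order 2 but is not the identity on $E[2]$. It is thus a transposition of the three points of order 2. Then $\mathbf Q(\sqrt{\Delta_E})$ is ramified at $\ell$, which is false.

Now suppose that $\varepsilon$ is ramified at $p$. Since $p\nmid|N|$, the image of inertia is cyclic, generated by an element of $N\setminus C$. So it has order at most $2(p-1)$, and each of its elements has eigenvalue ratio $\pm1$.

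Quadratic twisting changes neither $\varepsilon$ nor $d$. As $v_p(\Delta_E)$ is even, we may twist so that $E$ is semistable over an extension of $\mathbf Q_p^{\rm nr}$ of degree 1 or 3. There are two cases over this extension.

- The reduction is ordinary or multiplicative. Then the eigenvalue ratio is the cyclotomic character, whose order is at least $(p-1)/3>2$. This is a contradiction.
- The reduction is supersingular. The $p^2-1$ non-zero roots of $[p]$ in the formal group have positive valuations with sum $v_p(p)=1$. They lie in an extension of $\mathbf Q_p^{\rm nr}$ of degree at most $6(p-1)$. Hence $p^2-1\le6(p-1)$, again a contradiction.

So $K$ is ramified exactly at 2. By the second paragraph with $\ell=2$, the reduction at 2 is potentially good and has an automorphism of order 4. It is therefore $S$. ∎

**Proposition 2.2.** *We have $v_2(j(E)-1728)>6$. Moreover, the reduction of $E$ at 2 can be identified with $S$ so that $C$ becomes $\mathbf F_p[\mathbf i]^\times\subset\operatorname{Aut}S[p]$. In particular $p\equiv3\pmod4$.*

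*Proof.* The Weil group of $\mathbf Q_2$ acts on all odd torsion through one homomorphism to $\mathcal O[1/2]^\times$ [ST, §2]. Inertia maps into $\mathcal O^\times$, and Frobenius maps to an element of norm 2. Let $\Gamma$ be the image in
$$\mathcal O[1/2]^\times/\mathbf Z[1/2]^\times\cong S_4 .$$
Inertia maps into $A_4$, and Frobenius is odd. For each odd prime $\ell$, this $S_4$ injects into $\operatorname{PGL}(S[\ell])$, because $\mathbf i$ is not scalar modulo $\ell$.

Take $\ell=p$. Then $\Gamma$ lies in the dihedral group $N/\mathbf F_p^\times$. So $\ker(\varepsilon|_\Gamma)$ is cyclic of index 2, and all elements outside it are involutions. Since $\varepsilon$ is ramified at 2, one of these involutions is even. Thus $\Gamma$ has no element of order 3, since otherwise it would contain $A_4$. Also $\Gamma$ is not cyclic of order 4, since its even involution would then be a square. After renumbering, there are two possibilities:
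$$\Gamma=\langle(12),(34)\rangle,\qquad\text{or}\qquad \Gamma=D_4,\ \text{the stabiliser of }\{\{1,2\},\{3,4\}\}.$$

Now take $\ell=3$. For a model $y^2=x^3+ax+b$, the group $\Gamma$ is the Galois group over $\mathbf Q_2$ of
$$x^4+2ax^2+4bx-a^2/3,$$
acting on the roots $x_1,\dots,x_4$. Its sign character cuts out $\mathbf Q_2(\sqrt{-3})$.

The element $z=(x_1+x_2)^2$ lies in $\mathbf Q_2$ and satisfies the resolvent equation
$$z^3+4az^2+\tfrac{16}3a^2z-16b^2=0,\qquad\text{that is,}\qquad(3z+4a)^3=-\Delta_E.$$
It is non-zero because $b\ne0$. Hence $\Gamma=D_4$ exactly when $z$ is not a square. In that case $\varepsilon$, whose kernel is cyclic, is the product of the sign character and the character of $\sqrt z$. So it cuts out $\mathbf Q_2(\sqrt{-3z})$.

Put $D=-(3z+4a)$ and $c=-48a/D$. Then $D^3=\Delta_E$, $c^3=j(E)$ and $36z=D(c-12)$. Write $\sim$ for equality of square classes in $\mathbf Q_2$. Since $D\sim\Delta_E\sim c^3-1728$, we get
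$$d\sim c^3-1728,\qquad z\sim c^2+12c+144.$$
The reduction is supersingular, so $v_2(c)\ge1$.

- If $v_2(c)\ge3$, then $d\sim-3$. This is false.
- If $c=2h$ with $h$ a unit, then $d\sim2h$. So $d=-2$ and $h\equiv-1\pmod8$. Then $z\sim h^2+6h+36\sim-1$, and $\varepsilon$ cuts out $\mathbf Q_2(\sqrt3)$. This contradicts Lemma 2.1.

So $c=12h$ with $h$ a unit, and $j(E)-1728=1728(h^3-1)$ has valuation greater than 6.

Here $z\sim h^2+h+1$, which is congruent to $h+2$ modulo 8. If $z$ were a square, then $h\equiv7\pmod8$ and $d\sim3(h-1)$. This is twice a unit congruent to 1 modulo 4, which is impossible for $d\in\{1,-1,-2\}$. Hence $\Gamma=D_4$.

The cyclic group $\ker(\varepsilon|_\Gamma)$ has order 4, so it contains an even involution. Thus $C$ contains an element of order 4 of $\mathcal O^\times$. After conjugating, this element is $\mathbf i$, and $C$ is its centraliser. ∎

From now on we identify $\operatorname{GL}_2(\mathbf F_p)$ with $G=(\mathcal O/p)^\times$ so that $C=\mathbf F_p[\mathbf i]^\times$. Then
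$$N=\{n\in G:n\mathbf in^{-1}=\pm\mathbf i\},\qquad N\cap\mathcal O^\times=Q_8.$$
Full level $p$ structures on $S$ are identified with elements of $G$.

## 3. A lattice of differentials

Let $Y/\mathbf Z[1/p]$ be the smooth proper modular curve of pairs $(E,\alpha)$, where $\alpha$ is a full level $p$ structure. We include all geometric components. The group $G$ acts on the right, and $Y/N=X_{\rm ns}^+(p)$.

Let $Z$ be the cuspidal divisor and $\omega$ the Hodge bundle. We identify $\omega^2$ with $\Omega^1(Z)$ by Kodaira–Spencer. The section $\Delta$ of $\omega^{12}$ has divisor $pZ$.

In characteristic different from 2, call a cyclic ordering of the three points of order 2 an *orientation*. For the curve $y^2=(x-e_1)(x-e_2)(x-e_3)$, the formula
$$\delta=4(e_1-e_2)(e_2-e_3)(e_3-e_1)(dx/2y)^6$$
identifies orientations with square roots $\delta\in\omega^6$ of $\Delta$. Isogenies of odd degree transport orientations.

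Let $\widetilde Y/\mathbf Q$ be the smooth projective curve of triples $(E,\alpha,\delta)$. Put $X=\widetilde Y/N$ and let $J$ be its Jacobian. The curve $X$ is the double cover of $X_{\rm ns}^+(p)$ obtained by adjoining
$$t=c_6/\delta,\qquad t^2=j-1728.$$

Let $W=W(\mathbf F)\subset\mathbf C_2$ be the ring of Witt vectors, and put
$$\mathcal L=\omega^8\left(-\tfrac{p+1}2Z\right),\qquad\mathcal F=H^0(Y_W,\mathcal L).$$
Since $\mathcal L^2\cong(\Omega^1)^2(Z)$, the degree of $\mathcal L$ exceeds the canonical degree on each component. Hence $\mathcal F/2\mathcal F=H^0(Y_{\mathbf F},\mathcal L)$.

For $F\in\mathcal F[1/2]$ put $\eta_F=F/\delta$. Comparing orders at the cusps shows that these are exactly the regular differentials on $\widetilde Y_{W[1/2]}$ that change sign under $\delta\mapsto-\delta$. If $F$ is $N$-invariant, then $\eta_F$ descends to $X$.

For a prime $\ell\nmid2p$, consider the Hecke correspondence of $\ell$-isogenies $\phi:E\to E'$. Its projections $\pi_1$ and $\pi_2$ give $(E,\alpha,\delta)$ and $(E',\phi\alpha,\delta')$, where $\delta'$ is the transported orientation. Put $T_\ell=\pi_{1*}\pi_2^*$. Then $T_\ell\eta_F=\eta_{T_\ell F}$, where
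$$T_\ell F=\ell^{-1}\sum_\phi r_\phi\,\phi^*F(E',\phi\alpha),\qquad r_\phi=\frac{\delta}{\phi^*\delta'}.\tag{3.1}$$

The function $r_\phi$ is independent of the choice of $\delta$. Its square $\Delta(E)/\phi^*\Delta(E')$ is a unit on the open modular curve of $\ell$-isogenies over $W$. That scheme is normal, so $r_\phi$ is a unit on it. Thus $T_\ell$ preserves $\mathcal F$.

The polynomial ring $\mathbf T=\mathbf Z[T_\ell:\ell\nmid2p]$ therefore acts on $\mathcal F$, commuting with $G$.

## 4. A functional on the supersingular disc

Let $R=W[[u]]$. Let $\mathcal E/R$ be the Weierstrass curve with $a_1=u$, $a_3=1$ and $a_2=a_4=a_6=0$, and let $\nu$ be its standard differential. Its Hasse invariant is $u$, so it is the universal deformation of $S$. We have
$$c_4=u(u^3-24),\qquad c_6=-(u^6-36u^3+216),\qquad\Delta=u^3-27.$$
Adjoin an element $y$ with $y^2=u^3-27$, and orient $\mathcal E$ by $\delta=y\nu^6$.

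By Serre–Tate theory, each $g\in\mathcal O_2^\times=\operatorname{Aut}S[2^\infty]$ induces an automorphism $[g]$ of $\operatorname{Spec}R$ and lifts to an isomorphism $\mathcal E[2^\infty]\to[g]^*\mathcal E[2^\infty]$. Transport of orientations extends this action by $[g]^*y=r_gy$. Here $r_g\in R[1/2]$ and $r_g^2\in R^\times$, so $r_g\in R^\times$.

Define a $W$-linear functional on $R\,du/y$ by
$$\lambda\Big(\sum_n a_nu^n\frac{du}y\Big)=\sum_m\beta_ma_{3m},\qquad \beta_0=1,\quad\beta_{m+1}=\frac{54(3m+1)}{6m+5}\beta_m .$$
Since $\beta_m\in2^m\mathbf Z_2$, the series converges, and
$$\lambda(h\,du/y)\equiv h(0)\pmod 2,\qquad\lambda(u^4R\,du/y)\subset4W.\tag{4.1}$$

**Lemma 4.1.** *There is a character $\chi:\mathcal O_2^\times\to\mu_3(W)$ such that $\lambda([g]^*\eta)=\chi(g)\lambda(\eta)$ for all $g\in\mathcal O_2^\times$ and all $\eta\in R\,du/y$.*

*Proof.* **Step 1: $\lambda$ as a coordinate on cohomology.** For $h\in R$ we have
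$$2\,d(hy)=\big(3u^2h+2(u^3-27)h'\big)\,du/y.$$
Modulo 2, the operator applied to $h$ is multiplication by $u^2$. By 2-adic completeness,
$$H=(R\,du/y)\big/\,2\,d(Ry)$$
is free over $W$, with basis $du/y$ and $u\,du/y$. The identity
$$2\,d(u^ny)=\big((2n+3)u^{n+2}-54nu^{n-1}\big)\,du/y$$
shows that $\lambda$ factors through $H$ and is the coefficient of $du/y$.

**Step 2: the action on a reduced curve.** Let $\varpi^3=2$, and substitute $u=\varpi^2x$ and $y=2w+1$. This gives the smooth affine curve
$$w^2+w=x^3-7\tag{4.2}$$
over $W[\varpi]$. Elements of $R$ become overconvergent power series in $x$.

Write $[g]^*u=b_0+b_1u+\cdots$, where $b_0\in2W$ and $b_1\in W^\times$. Then $x'=[g]^*x$ satisfies $x'\equiv b_1x\pmod\varpi$. Put $\xi=(r_g-1)/2$. We have
$$\xi^2+\xi=\frac{x'^3-x^3}{4x^3-27}.$$
So $\xi$ has Gauss norm at most 1 as a series in $x$. Its reduction $\bar\xi\in\mathbf F[x]$ satisfies $\bar\xi^2+\bar\xi=(\bar b_1^3-1)x^3$. Comparing degrees gives $\bar b_1^3=1$ and $\bar\xi\in\mathbf F_2$.

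Since $[g]^*w=r_gw+\xi$, the map $[g]$ acts on the weak completion of (4.2), with reduction
$$(x,w)\longmapsto(\bar b_1x,\ w+\bar\xi).$$
In particular $g\mapsto\bar b_1$ and $g\mapsto\bar\xi$ are homomorphisms. Let $\chi(g)$ be the Teichmüller lift of $\bar b_1$.

**Step 3: $\bar\xi=0$.** Let $\zeta\in\mathcal O^\times$ be the reduction of an automorphism of order 3 of the fibre of $\mathcal E$ at $u=0$. The group $\mathbf Z_2[\zeta]^\times$ acts on the 2-divisible group of this fibre, so it fixes the point $u=0$. It acts on the 2-torsion through $\mathbf F_4^\times$, so it preserves the orientation. For such $g$ we get $r_g(0)=1$, and hence $\bar\xi=0$.

Choose a uniformiser $\Pi$ of $\mathcal O_2$ with $\Pi\zeta=\zeta^{-1}\Pi$, and put $U_n=1+\Pi^n\mathcal O_2$. For large $n$, every element of $U_n$ is a square, so the homomorphism $\bar\xi$ vanishes on $U_n$.

For even $n$, the quotient $U_n/U_{n+1}$ is represented by elements of $\mathbf Z_2[\zeta]^\times$. The same holds for $\mathcal O_2^\times/U_1$. For odd $n$, it is represented by commutators, because
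$$\zeta(1+a\Pi^n)\zeta^{-1}(1+a\Pi^n)^{-1}\equiv1+(\zeta^2-1)a\Pi^n\pmod{\Pi^{n+1}}.$$
Descending induction gives $\bar\xi=0$ on all of $\mathcal O_2^\times$.

**Step 4: conclusion.** The map $[g]$ thus has the same reduction as $(x,w)\mapsto(\chi(g)x,w)$. Maps with the same reduction induce the same map on Monsky–Washnitzer cohomology [vdP, §2].

The curve (4.2) is an elliptic curve with its origin removed, so its first cohomology has basis $dx/y$, $x\,dx/y$. Hence $H$ injects into this cohomology, and $[g]^*$ acts on $H$ as $\operatorname{diag}(\chi(g),\chi(g)^2)$. ∎

Note that $\chi$ is trivial on every pro-2 subgroup of $\mathcal O_2^\times$.

Let $x_0$ be the image of $(S,1)$ in $X_{\rm ns}^+(p)(\mathbf F)$. Let $\gamma=c_4/\Delta^{1/3}\in R$, for any of the three choices of cube root, so that $\gamma^3=j$.

**Lemma 4.2.** *The completed local ring of $X_{\rm ns}^+(p)_W$ at $x_0$ is $R^{Q_8}=W[[\gamma]]$. Every $Q_8$-invariant $\eta\in R\,du/y$ has the form $h(\gamma)\,d\gamma/t$ with $h\in W[[\gamma]]$. If $\lambda(\eta)\notin4W$, then $h(0)\notin4W$.*

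*Proof.* The stabiliser of $(S,1)$ in $N$ is $Q_8$, so the completed local ring is $R^{Q_8}$. The group $Q_8$ fixes $j$ and $t$. It also fixes $\gamma$, since it has no character of order 3.

Modulo 2, $\gamma$ is $u^4$ times a unit. So $R$ is free of rank 4 over $W[[\gamma]]$. The group $Q_8/\{\pm1\}$ acts faithfully on $R$, because the generic fibre of $\mathcal E$ has only the automorphisms $\pm1$. Galois theory and normality now give $R^{Q_8}=W[[\gamma]]$.

Differentiation gives $d\gamma/du=-3c_6\Delta^{-4/3}$. Therefore
$$d\gamma/t=-3\Delta^{-1/3}\,du/y$$
is an invariant generator of $R\,du/y$. This proves the second assertion.

By (4.1), $\lambda(d\gamma/t)$ is a unit. Since $\gamma\in(8,u^4)R$, (4.1) also gives
$$\lambda(h(\gamma)\,d\gamma/t)\equiv h(0)\,\lambda(d\gamma/t)\pmod4.\qquad∎$$

## 5. Comparison with quaternionic forms

Define
$$M=\{m:G\to W\ :\ m(a)=\chi(g)m(ga)\text{ for all }g\in\mathcal O^\times,\ a\in G\}.$$
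The group $G$ acts by right translation. Let $\mathcal O(\ell)$ be the set of elements of $\mathcal O$ of norm $\ell$, and put
$$T_\ell m(a)=\sum_{g\in\mathcal O^\times\backslash\mathcal O(\ell)}\chi(g)\,m(ga).\tag{5.1}$$
Since $S$ is the only supersingular curve, $g\mapsto\ker g$ identifies the index set with the set of subgroups of $S$ of order $\ell$.

Each level structure $a\in G$ lifts uniquely to $\mathcal E$. This identifies $R$ with the completed local ring of $Y_W$ at $(S,a)$. For $F\in\mathcal F$, let $\eta_{F,a}\in R\,du/y$ be the resulting expansion of $\eta_F$.

An element $g\in\mathcal O$ of norm prime to $2p$ lifts to an isogeny $(\mathcal E,a,\delta)\to[g]^*(\mathcal E,ga,\delta)$. Hence
$$\eta_{F,a}=[g]^*\eta_{F,ga}\quad(g\in\mathcal O^\times),\qquad \eta_{T_\ell F,a}=\sum_{g\in\mathcal O^\times\backslash\mathcal O(\ell)}[g]^*\eta_{F,ga}.\tag{5.2}$$
By Lemma 4.1, the formula
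$$\Lambda(F)(a)=\lambda(\eta_{F,a})$$
defines a map $\Lambda:\mathcal F\to M$ that commutes with $G$ and with all $T_\ell$.

Let $\Sigma=\mathcal O^\times\backslash G$ be the supersingular divisor of $Y_{\mathbf F}$. The definition of $\Lambda$ and the identities (5.2) apply equally to sections of $\mathcal L$ on the completion of $Y_W$ along $\Sigma$. So (4.1) gives a Hecke-equivariant identification
$$M/2M\cong H^0(\Sigma,\mathcal L|_\Sigma),$$
under which $\Lambda\bmod2$ is restriction to $\Sigma$.

Let $I\subset\mathbf T$ be the ideal generated by the $T_\ell$ with $\ell\equiv3\pmod4$ and $\ell\neq p$. Let $V$ be a finitely generated module over $W$ or $\mathbf Z_2$ with a linear action of $\mathbf T$. The algebra generated by $\mathbf T$ in $\operatorname{End}V$ is a product of local rings. Hence
$$V=V^0\oplus V^1,$$
where $I$ is topologically nilpotent on $V^0$ and $IV^1=V^1$. Equivariant linear or semilinear maps respect this decomposition.

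**Proposition 5.1.** *The map $\Lambda:\mathcal F^0\to M^0$ is an isomorphism.*

*Proof.* Both modules are finite and free over $W$, so we may work modulo 2.

**Step 1: reduction to a statement about Frobenius.** Let $A\in H^0(Y_{\mathbf F},\omega)$ be the Hasse invariant, whose divisor is $\Sigma$. In characteristic 2 we have $dj=c_4^2c_6/\Delta=A^{14}/\Delta$. For a rational section $F$ of $\omega^8$, put
$$\Theta(F)=\frac{F^2}{A^2\Delta}=\Big(\frac F{A^8}\Big)^2dj .$$
Every rational function is uniquely of the form $f^2+h^2j$. So $\Theta$ is an additive bijection onto the exact rational differentials.

The map $\Theta$ commutes with $T_\ell$. To see this, square (3.1) and use $r_\phi^2=\Delta(E)/\phi^*\Delta(E')$ and $\phi^*A(E')=A(E)$.

The order of the differential $\Theta(F)$ is $2\operatorname{ord}F-p-1$ at a cusp, $2\operatorname{ord}F-2$ on $\Sigma$, and $2\operatorname{ord}F$ elsewhere. Thus $\Theta$ identifies:

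- $\mathcal L$ with the sheaf $\mathcal B'$ of exact differentials that are regular outside $\Sigma$ and have at most double poles on $\Sigma$;
- $\mathcal L(-\Sigma)$ with the sheaf $\mathcal B=d\mathcal O_{Y_{\mathbf F}}$.

We obtain an exact sequence
$$H^0(\mathcal B)\longrightarrow\mathcal F/2\mathcal F\xrightarrow{\ \Lambda\ }M/2M\longrightarrow H^1(\mathcal B).$$
There is also the exact sequence
$$0\to\mathcal O_{Y_{\mathbf F}}\xrightarrow{f\mapsto f^2}\mathcal O_{Y_{\mathbf F}}\xrightarrow{d}\mathcal B\to0.$$
It identifies $H^0(\mathcal B)$ and $H^1(\mathcal B)$ with the kernel and cokernel of Frobenius on $H^1(Y_{\mathbf F},\mathcal O_{Y_{\mathbf F}})$.

All these maps commute with $\pi_{1*}\pi_2^*$. Indeed, pullback and trace commute with $d$ and with squaring, both $\pi_i$ are étale over $\Sigma$, and $\pi_1^{-1}\Sigma=\pi_2^{-1}\Sigma$.

It therefore suffices to show that Frobenius is bijective on $H^1(Y_{\mathbf F},\mathcal O_{Y_{\mathbf F}})^0$.

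**Step 2: ordinarity.** The scheme $\operatorname{Pic}^0(Y/\mathbf Z[1/p])$ is an abelian scheme, on which $\mathbf T$ acts by $\pi_{1*}\pi_2^*$. Its 2-divisible group splits as $\mathcal G^0\times\mathcal G^1$ in the same way as above. The Lie algebra of $\mathcal G^0_{\mathbf F}$ is $H^1(Y_{\mathbf F},\mathcal O_{Y_{\mathbf F}})^0$, with Frobenius as its 2-operation. So it suffices to prove that $\mathcal G^0_{\mathbf F}$ is ordinary.

Filter $\mathcal G^0[2](\overline{\mathbf Q})$ by the powers of $I$. This filtration is finite. Let $V$ be a graded piece. The Eichler–Shimura relation reads
$$T_\ell=\langle\ell\rangle^{-1}\mathrm{Frob}_\ell+\ell\,\mathrm{Frob}_\ell^{-1},$$
where $\langle\ell\rangle$ multiplies the level structure by $\ell$. For $\ell\equiv3\pmod4$ with $\ell\ne p$, it gives $\mathrm{Frob}_\ell^2=\langle\ell\rangle$ on $V$.

Let $\kappa$ be the mod $p$ cyclotomic character. By Chebotarev, $\sigma^2=\langle\kappa(\sigma)\rangle$ on $V$ for every Galois element $\sigma$ that moves $\sqrt{-1}$. In particular, $\sigma^2=1$ on $V$ for every such $\sigma$ in the inertia group at 2.

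Let $V'$ be an irreducible constituent of $V$ for that inertia group. Wild inertia acts trivially on $V'$, and it contains an element that moves $\sqrt{-1}$. So every inertia element acts on $V'$ in the same way as one that moves $\sqrt{-1}$, and hence has square 1 on $V'$. Finite quotients of tame inertia have odd order. Thus inertia acts trivially on $V'$, and $|V'|=2$.

Taking scheme-theoretic closures, we obtain a filtration of $\mathcal G^0[2]_W$ whose quotients are finite flat group schemes of order 2. Since 2 is a uniformiser of $W$, each quotient is $\mathbf Z/2$ or $\mu_2$ by Tate–Oort [TO]. Hence $\mathcal G^0_{\mathbf F}$ is ordinary. ∎

## 6. A differential from rank zero quotients

Put $\theta=\mathbf i$ if $d=\pm1$, and $\theta=\mathbf j+\mathbf k$ if $d=-2$. Let $L=\mathbf Q(\theta)$. This field contains $\sqrt d$, has class number one, is ramified at 2, and has ring of integers $\mathbf Z[\theta]\subset\mathcal O$. Fix an embedding $L\subset\mathbf C_2$.

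**Proposition 6.1.** *There is $F\in\mathcal F^N$ such that $\Lambda(F)(1)\notin4W$ and $\int_D\eta_F=0$ for all $D\in J(L)$.*

*Proof.* **Step 1: an explicit vector.** Let
$$\mathcal D=\mathbf F_p[\theta]^\times N\subset G.$$
Put $U=Q_8$ if $\theta=\mathbf i$, and $U=\langle\mathbf i\rangle$ if $\theta=\mathbf j+\mathbf k$. In both cases $U$ normalises $\mathbf F_p[\theta]^\times$ and lies in $N$. So $U\mathcal D=\mathcal D$. Since $\chi(U)=1$, we can define $m_\theta\in M^N$ by
$$m_\theta(a)=\sum_{g\in U\backslash\mathcal O^\times}\chi(g)\,\mathbf 1_{\mathcal D}(ga).$$

We claim that $\mathcal O^\times\cap\mathcal D=Q_8$. For $\theta=\mathbf i$ this holds because $\mathcal D=N$. For $\theta=\mathbf j+\mathbf k$, the element $\mathbf i$ anticommutes with $\theta$. So if $g\in\mathcal O^\times\cap\mathcal D$, then $g\mathbf ig^{-1}$ anticommutes with $\theta$ modulo $p$. But $\mathbf j\theta+\theta\mathbf j=\mathbf k\theta+\theta\mathbf k=-2$. Hence $g\mathbf ig^{-1}=\pm\mathbf i$, which proves the claim.

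It follows that
$$m_\theta(1)=[Q_8:U]\in\{1,2\}.\tag{6.1}$$

**Step 2: projection to $M^0$.** Let $m\in M^N$, and let $\ell\equiv3\pmod4$ with $\ell\ne p$. The group $Q_8/\{\pm1\}$ acts on $\mathcal O^\times\backslash\mathcal O(\ell)$ by right multiplication. The action is free, because $\mathbf i,\mathbf j,\mathbf k$ have no eigenlines in $S[\ell]$. It also preserves the summand $\chi(g)m(g)$ of $T_\ell m(1)$. Hence $T_\ell m(1)\in4W$.

Write $m_\theta=m^0+m^1$ in $(M^N)^0\oplus(M^N)^1$. Since $m^1\in IM^N$, we have $m^1(1)\in4W$. By (6.1), $m^0(1)\notin4W$.

By Proposition 5.1, there is a unique $F\in\mathcal F^0$ with $\Lambda(F)=m^0$. Uniqueness shows that $F$ is $N$-invariant.

**Step 3: non-vanishing of $L$-values.** Fix a field isomorphism $\mathbf C_2\cong\mathbf C$. Write $\eta_F=\sum_\psi\eta_\psi$ as a sum of non-zero Hecke eigendifferentials on $X$, with distinct eigencharacters $\psi$ of $\mathbf T$. The level group of $X$ contains all scalars. So each $\psi$ is the system of eigenvalues of a weight 2 newform $f$ with trivial character.

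Fix such a $\psi$. As $\Lambda$ is injective on $\mathcal F^0$, the $\psi$-component of $m^0$ is non-zero. Hence so is the $\psi$-component $m_\psi$ of $m_\theta$.

The operators (5.1) are self-adjoint on $M^N\otimes\mathbf C$ for the pairing $\langle m,m'\rangle=\sum_am(a)\overline{m'(a)}$. This follows by replacing $g$ with its quaternionic conjugate. Therefore
$$0\ne\langle m_\psi,m_\theta\rangle=[\mathcal O^\times:U]\sum_{a\in\mathcal D}m_\psi(a).$$
By right $N$-invariance, this gives
$$\sum_{a\in\mathbf F_p[\theta]^\times}m_\psi(a)\neq0.\tag{6.2}$$

We have $B_{\mathbf A}^\times=B^\times\widehat{\mathcal O}^\times B_{\mathbf R}^\times$. The formula
$$\varphi(b\,k\,b_\infty)=\chi(k_2)\,m_\psi(k\bmod p)\qquad(b\in B^\times,\ k\in\widehat{\mathcal O}^\times,\ b_\infty\in B_{\mathbf R}^\times)$$
defines an automorphic form with trivial central character. Under this correspondence, (5.1) is the usual Hecke operator. So $\varphi$ has the eigenvalues of the cusp form $f$. By strong multiplicity one, it lies in the Jacquet–Langlands transfer of $f$.

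Since $L$ has class number one, $\mathbf A_L^\times=L^\times\,\widehat{\mathbf Z}[\theta]^\times L_{\mathbf R}^\times$. The character $\chi$ is trivial on the pro-2 group $\mathbf Z_2[\theta]^\times$. So the integral of $\varphi$ over $L^\times\mathbf A^\times\backslash\mathbf A_L^\times$ is a non-zero multiple of (6.2). By (W) and (K), the group $A_f(L)$ is finite.

**Step 4: vanishing of the integrals.** Let $\mathbf T$ act on $J$ by the endomorphisms whose pullback on differentials is the action of §3. Then $\eta_\psi$ is pulled back from the quotient $J/(\ker\psi)J$. By Eichler–Shimura theory and Faltings' isogeny theorem, this quotient is $\mathbf Q$-isogenous to a power of $A_f$. See the appendix of [RSZ] for the decomposition of Jacobians of general modular curves.

Every $D\in J(L)$ therefore has torsion image in this quotient, and $\int_D\eta_\psi=0$. Summing over $\psi$ finishes the proof. ∎

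## 7. Proof of Theorem 1

The curve $E$ gives a point $Q\in X_{\rm ns}^+(p)(\mathbf Q)$. By Proposition 2.2, it reduces to $x_0$.

Since $p\equiv3\pmod4$, the curve $y^2=x^3-x$, with the Cartan subgroup defined by its complex multiplication, gives a second rational point $Q_0$. Its automorphism of order 4 reduces to a conjugate of $\mathbf i$. So $Q_0$ also reduces to $x_0$.

The point $x_0$ is thus defined over $\mathbf F_2$, and the Frobenius automorphism of $W$ acts semilinearly on the completed local ring $W[[\gamma]]$. It multiplies $\gamma=j^{1/3}$ by a cube root of unity. As Frobenius inverts $\mu_3$, one of the three choices of $\gamma$ is fixed. Make that choice. Then $\gamma(Q_0)=12$, and $\gamma(Q)$ is the unique cube root of $j(E)$ in $\mathbf Z_2$.

The part of $X$ above the residue disc of $x_0$ is given by $t^2=\gamma^3-1728$ with $|\gamma|<1$. It contains the open disc
$$t=8s,\qquad\gamma=12(1+s^2/27)^{1/3},\qquad|s|<1,$$
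where the cube root is the binomial series in $\mathbf Z_2[[s^2]]$.

The centre $P_0$ of this disc is the unique point above $Q_0$, so it is rational. Let $P$ be a point above $Q$. It is defined over $\mathbf Q(\sqrt d)\subset L$. Since $(t(P)/8)^2=(j(E)-1728)/64$, Proposition 2.2 shows that $P$ lies in the disc, with
$$0<|s(P)|<1.$$

Take $F$ from Proposition 6.1. By (5.2), the expansion $\eta_{F,1}$ is $Q_8$-invariant. By Lemma 4.2,
$$\eta_F=h(\gamma)\,d\gamma/t,\qquad h\in W[[\gamma]],\quad v_2(h(0))\le1.$$
On our disc we have $\gamma\in4\mathbf Z_2[[s^2]]$ and
$$\frac{d\gamma}t=\frac{ds}{27(1+s^2/27)^{2/3}}.$$
Consequently
$$\eta_F=h(0)\sum_{n\ge0}b_ns^{2n}\,ds,\qquad b_n\in W,\quad b_0\in W^\times .$$
By (I), with $s=s(P)$,
$$\int_{P_0}^P\eta_F=h(0)\,s\Big(b_0+\sum_{n\ge1}\frac{b_n}{2n+1}s^{2n}\Big).$$
All denominators are odd, so the bracket is a 2-adic unit and the integral is non-zero. But $[P-P_0]\in J(L)$, so the integral vanishes by Proposition 6.1. This contradiction proves Theorem 1. ∎

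## 8. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Theorem 1 excludes case (C). In case (B), $j-1728$ has odd valuation at 3 or at 5, so its square class is not $1$, $-1$ or $-2$.

Consider case (A). The square class of the discriminant is invariant under isogenies of odd degree. We have
$$-11^2-1728=-43^2,$$
$$-\frac{17^2\cdot101^3}2-1728=-\frac{5\cdot7717^2}2,$$
$$-7\cdot11^3-1728=-5\cdot47^2.$$
This excludes $p=17$ and $p=37$. For $p=11$ it gives exactly the exceptions in (2), since the curve 11-isogenous to one with $j=-11^2$ has $j=-11\cdot131^3$.

For $p=13$, the standard parametrisation of $X_0(13)$ gives, for some $h\in\mathbf Q^\times$,
$$j-1728=\frac{(h^2+6h+13)(h^6+10h^5+46h^4+108h^3+122h^2+38h-1)^2}{h}.$$
If $d=\pm1$, we obtain a rational point with $x\ne0$ on
$$y^2=x(x^2\pm6x+13).$$

We use descent via 2-isogeny. On this curve $x\geq0$, so the image of the descent map is $\{1,13\}$. The isogenous curve is $y^2=x(x^2\mp12x-16)$. If $v_2(x)$ is odd, its right side has odd valuation. So the image of its descent map is $\{\pm1\}$. The rank is therefore 0.

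The first curve has 4 points over $\mathbf F_3$. Its only rational point of order 2 is $(0,0)$, which is not a double because its descent class is 13. So its only rational points are $O$ and $(0,0)$. This excludes $d=\pm1$. ∎

The value $h=-1$ gives $j=576$ and $j-1728=-2\cdot24^2$. So the exception in Theorem 2(3) occurs.

*Proof of Theorem 3.* If $\Delta_E$ is a square, apply Theorem 2(1). Otherwise $E$ has a rational point of order 2, and the statement follows from earlier work, as we now recall.

For $p>37$ it is [L1, Theorem 1.1]. Let $11\le p\le37$.

- Case (A) would give a rational cyclic isogeny of degree $22$, $26$, $34$ or $74$. None exists [Ma2, Ke].
- We can write $j(E)=(h+16)^3/h$ with $h\in\mathbf Q^\times$. So if $v_{13}(j(E))$ is positive, it is divisible by 3. This excludes case (B), where the valuation is 4.
- In case (C), [L1, Proposition 2.1] gives $j(E)\in\mathbf Z$. But every rational point of $X_{\rm ns}^+(p)$ with integral $j$-invariant is CM for $11\le p\le97$ [BBM]. ∎
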